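\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\I}{\mathbf{I}_d}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}

\title{Sharp minimax limits for testing spherical symmetry in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
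We study tests of spherical symmetry based on $n$ observations from an arbitrary distribution $\Pr$ on $\R^d$. Banerjee and Ghosh introduced a kernel measure of asymmetry $\zeta(\Pr)$ and a test that detects all alternatives with $\zeta(\Pr)\gg n^{-1}$, which is the minimax rate for fixed $d$. We prove that, uniformly in $n$ and $d$, the minimax rate is $\max\{(n\sqrt d)^{-1},n^{-2}\}$, and that their test attains it. We then find the exact limit of the minimax type II error of level $\alpha$ tests on both sides of the transition at $d\asymp n^2$. For $1\ll d\ll n^2$ and $\zeta(\Pr)>c/(n\sqrt d)$, the limit is $\Phi(z_\alpha-ec/\sqrt2)$. A conditional test attains this limit, whereas the test of Banerjee and Ghosh needs twice as many observations. For $d\gg n^2$ and $\zeta(\Pr)>c/n^2$, the limit is $(1-\alpha)(1+\sqrt c)e^{-\sqrt c}$. No assumption is made on moments, densities or the dependence among the coordinates.
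\end{abstract}

\section{Introduction}

Many multivariate procedures are designed for data in which no direction is special. The formal version of this assumption is spherical symmetry, which asks that the law $\Pr$ of a random vector $\X\in\R^d$ ($d\ge2$) be unchanged by orthogonal transformations. Equivalently, $\X$ has the same law as $\X'=\|\X\|\U$, where $\U$ is uniform on the unit sphere $\mathcal S^{d-1}$ and independent of $\X$. We consider the problem of testing this hypothesis $H_0$ from independent observations $\X_1,\ldots,\X_n\sim\Pr$.

For fixed $d$, \citet{baringhaus} constructed tests that are consistent against all alternatives. \citet{diks} compared a density with its symmetrized version, and calibrated their test by simulation given the norms of the observations. \citet{chiu} developed conditional tests of this kind for general compact groups, using the maximum mean discrepancy (MMD) of \citet{gretton}. For high dimensional data, \citet{bg} proposed the measure
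\begin{equation}\label{eq:zeta}
\zeta(\Pr)=\E K(\X_1,\X_2)+\E K(\X_1',\X_2')-2\E K(\X_1,\X_2'),\qquad K(\x,\y)=\exp\{-\|\x-\y\|^2/(2d)\},
\end{equation}
which vanishes exactly under $H_0$. They built a test by augmenting the data with the vectors $\X_i'=\|\X_i\|\U_i$, and we call it the BG test. Their Theorems 3.2--3.4 show that the minimax rate of separation in $\zeta$ is $n^{-1}$, and that the BG test is consistent when $n\zeta(\Pr)\to\infty$, however $d$ grows. Later, \citet{bg2} gave graph-based tests that are distribution-free, and proved their high dimensional consistency under regularity conditions. To our knowledge, $n^{-1}$ is still the best guarantee over all distributions. It is also the minimax rate, in squared MMD, for the two-sample problem \citep{kimschrab}. However, the constant in the lower bound of \citet{bg} comes from a fixed pair of distributions on $\R^d$, so it depends on $d$. The bound leaves open what is possible when $d$ is large.

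Sharper results are known for related problems. For testing uniformity on $\mathcal S^{d-1}$, \citet{cutting} showed that the Rayleigh test is asymptotically most powerful among invariant tests against von Mises--Fisher alternatives, and computed its power. \citet{jiang} obtained the minimax rate for uniformity in a distance between laws of inner products. A test of uniformity, though, cannot see dependence between $\|\X\|$ and $\X/\|\X\|$. \citet{gao} and \citet{yan} studied the power of high dimensional MMD two-sample tests by expanding the kernel, under moment or structural conditions. For uniformity on $d$ symbols, the minimax rate in squared $\ell_2$ distance has the same form as the rate found here \citep{waggoner,chhor}, and \citet{kipnis} derived exact Gaussian limits for the minimax risk.

In this article, we determine how the minimax error for spherical symmetry depends on the dimension, with no restriction on $\Pr$. Our contributions are as follows.

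\begin{itemize}
\item In Section 2, we prove that $\zeta(\Pr)$ controls the fluctuations of its own estimators. The centered kernel has second moment at most $2\zeta(\Pr)+1/d$ under every $\Pr$, and the best constant in front of $1/d$ is asymptotically $e^{-2}$ when $d\zeta(\Pr)\to0$ (Proposition \ref{prop:key}).

\item In Section 3.1, we show that the minimax rate is $\max\{(n\sqrt d)^{-1},n^{-2}\}$ for all $n,d\ge2$ (Theorems \ref{thm:lower} and \ref{thm:upper}). This improves the guarantee of \citet{bg} by the factor $\min\{\sqrt d,n\}$, and no further improvement of the order is possible.

\item In Section 3.2, we find the limiting minimax type II error for $1\ll d\ll n^2$. A conditional test of the Diks--Tong type attains it, and the BG test has minimax efficiency $1/2$ (Theorem \ref{thm:gauss}).

\item In Section 3.3, we find the limit for $d\gg n^2$, which is a Poisson probability (Theorem \ref{thm:poisson}). The proof rests on a sharp bound for the probability that random vectors are nearly orthogonal (Lemma \ref{lem:orth}).
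\end{itemize}

Section 4 lists some questions that remain open. The proofs are in the Appendix.

\section{The methodology}

Call a kernel $k$ on $\R^d$ \emph{admissible} if it is bounded, continuous and positive semidefinite, and $k(\mathbf H\x,\mathbf H\y)=k(\x,\y)$ for all orthogonal $\mathbf H$. Put $\bar k(\x,\y)=\E k(\x,\|\y\|\U)$. The central object of this article is the centered kernel $h=K-\bar K$.

\begin{lemma}\label{lem:center}
If $k$ is admissible, then $\bar k(\x,\y)$ depends only on $\|\x\|$ and $\|\y\|$, and both $\bar k$ and $k-\bar k$ are admissible. Moreover, $h(\x,\y)=\langle\xi(\x),\xi(\y)\rangle$ for a map $\xi$ into the unit ball of a separable Hilbert space, $\E\xi(r\U)=0$ for all $r\ge0$, and
$$\zeta(\Pr)=\E h(\X_1,\X_2)=\|\E\xi(\X)\|^2 .$$
\end{lemma}

\subsection{Estimation of $\zeta(\Pr)$}

Let $N=\binom n2$. The estimator of \citet{bg}, in the symmetric form used in their proofs, is
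$$\hat\zeta_n=\frac1N\sum_{i<j}\big\{K(\X_i,\X_j)+K(\X_i',\X_j')-K(\X_i,\X_j')-K(\X_i',\X_j)\big\}.$$
Averaging over the simulated directions gives a second unbiased estimator,
$$\tilde\zeta_n=\E(\hat\zeta_n\mid\X_1,\ldots,\X_n)=\frac1N\sum_{i<j}h(\X_i,\X_j).$$
The fluctuations of both are governed by the operator $C_{\Pr}=\E\{\xi(\X)\otimes\xi(\X)\}$, whose Hilbert--Schmidt norm satisfies $\|C_{\Pr}\|_{\HS}^2=\E h(\X_1,\X_2)^2$. Bounding this norm by a constant leads to the rate $n^{-1}$. The next result shows that it is much smaller whenever $d$ is large and $\zeta(\Pr)$ is small. We write $\Pr'$ for the law of $\X'$.

\begin{prop}\label{prop:key}
There is an absolute constant $A$ such that, for every $d\ge2$ and every distribution $\Pr$ on $\R^d$,
\begin{enumerate}
\item[(a)] $\|C_{\Pr'}\|_{\HS}^2\le\|C_{\Pr}\|_{\HS}^2\le2\zeta(\Pr)+1/d$;
\item[(b)] $\|C_{\Pr}\|_{\HS}\le(e\sqrt d)^{-1}+A\{\sqrt{\zeta(\Pr)}+1/d\}$ and $\|C_{\Pr}\|_{\op}\le A\{\sqrt{\zeta(\Pr)}+1/d\}$.
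\end{enumerate}
\end{prop}

\subsection{Tests of spherical symmetry}

Fix a level $\alpha\in(0,1)$. The BG test $\hat\phi$ interchanges $\X_i$ and $\X_i'$ with probability $1/2$, independently over $i$. It rejects $H_0$ if $\hat\zeta_n$ exceeds the $(1-\alpha)$-quantile of its distribution under these swaps, and it has level $\alpha$ \citep[Lemma 2.3]{bg}. For $\tilde\zeta_n$ we use the following calibration.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\underline{The conditional test $\tilde\phi$}
\begin{enumerate}
\item[A.] Let $\U_1^*,\ldots,\U_n^*$ be independent and uniform on $\mathcal S^{d-1}$, and independent of the data. Let $\tilde\zeta_n^*$ be the value of $\tilde\zeta_n$ at $\|\X_1\|\U_1^*,\ldots,\|\X_n\|\U_n^*$.
\item[B.] Reject $H_0$ if $\tilde\zeta_n>\inf\{t:\P(\tilde\zeta_n^*\le t\mid\X_1,\ldots,\X_n)\ge1-\alpha\}$.
\end{enumerate}}}
\medskip

Under $H_0$, the statistics $\tilde\zeta_n$ and $\tilde\zeta_n^*$ have the same law given the norms. So $\tilde\phi$ has level $\alpha$ for all $n$ and $d$.

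\begin{rem}
This construction is not new. It is the conditional method of \citet{diks} and \citet{chiu}, applied with the kernel in \eqref{eq:zeta}. Our contribution is its analysis. Since $\bar K$ depends only on the norms, it cancels in step B and never has to be computed. In practice the quantile is simulated. Like \citet{bg}, we state the theory for the exact quantiles.
\end{rem}

\section{Minimax properties of the tests}

Let $\mathcal F_d(\epsilon)$ be the class of all distributions on $\R^d$ with $\zeta(\Pr)>\epsilon$. Define
$$R_{n,d}(\phi,\epsilon)=\sup_{\Pr\in\mathcal F_d(\epsilon)}\P_{\Pr}(\phi\text{ accepts }H_0),\qquad R_{n,d}(\epsilon)=\inf_\phi R_{n,d}(\phi,\epsilon).$$
The infimum is over all tests, possibly randomized, that have level $\alpha$ under every spherical distribution. A supremum over the empty class is $0$.

\subsection{Minimax rate in every dimension}

Put
$$\epsilon_{n,d}=\max\Big\{\frac1{n\sqrt d},\ \frac1{n^2}\Big\}.$$
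The two terms come from two kinds of alternatives: a small shift of a normal distribution in an unknown direction, and a small atom at an unknown point. They give the following lower bound.

\begin{thm}\label{thm:lower}
Let $0<\beta<1-\alpha$ and $0<c\le e^{-3}(1-\alpha-\beta)$. Then $R_{n,d}(c\,\epsilon_{n,d})\ge\beta$ for all $n,d\ge2$.
\end{thm}

Both tests of Section 2.2 match this bound, with constants free of $n$ and $d$.

\begin{thm}\label{thm:upper}
Let $\phi$ be $\tilde\phi$ or $\hat\phi$. For all $n,d\ge2$ and $c\ge1$,
$$R_{n,d}(\phi,c\,\epsilon_{n,d})\le\frac{56}{\sqrt c}+\frac{384}{\alpha c}.$$
In particular, the power of $\phi$ tends to one along any sequence with $n\min\{\sqrt d,n\}\,\zeta(\Pr)\to\infty$.
\end{thm}

For fixed $d$ we recover the rate $n^{-1}$. For $d\asymp n$ the rate is $n^{-3/2}$, and for $d\ge n^2$ it is $n^{-2}$.

\begin{rem}\label{rem:spike}
Examples 4(b) and 4(c) of \citet{bg} use the centered normal distribution with covariance $\operatorname{diag}(\sqrt d,1,\ldots,1)$. For this distribution $\zeta(\Pr)\asymp1/d$ (see Appendix A). Their theorem gives consistency when $n/d\to\infty$. By Theorem \ref{thm:upper}, $n/\sqrt d\to\infty$ is enough.
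\end{rem}

\subsection{Exact minimax error and efficiency when $1\ll d\ll n^2$}

Rates do not distinguish the two tests, but constants do. Let $\Phi$ be the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

\begin{thm}\label{thm:gauss}
Let $\alpha\le1/2$ and $c>0$. Suppose that $d=d(n)\to\infty$ and $d/n^2\to0$, and put $\epsilon=c/(n\sqrt d)$. Then
$$\lim_{n\to\infty}R_{n,d}(\epsilon)=\lim_{n\to\infty}R_{n,d}(\tilde\phi,\epsilon)=\Phi\Big(z_\alpha-\frac{ec}{\sqrt2}\Big),
\qquad\lim_{n\to\infty}R_{n,d}(\hat\phi,\epsilon)=\Phi\Big(z_\alpha-\frac{ec}{2\sqrt2}\Big).$$
\end{thm}

For given $d$ and $\epsilon$, doubling $n$ doubles $c$. So the BG test needs asymptotically $2n$ observations to match the worst-case power of the conditional test with $n$ observations. The loss comes from the noise in the simulated directions, which doubles the standard deviation of the statistic. The proof also shows that normal location shifts are asymptotically least favourable among all alternatives.

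\subsection{Exact minimax error when $d\gg n^2$}

In this regime, the vectors $\xi(\X_1),\ldots,\xi(\X_n)$ are nearly orthogonal under $H_0$. For a finite family $S=(x_i)$ in a Hilbert space, we measure the departure from orthogonality by
\begin{equation}\label{eq:energy}
\mathcal E(S)=\sum_{i\ne j}\langle x_i,x_j\rangle^2+\sum_i\Big(\sum_{j:j\ne i}\langle x_i,x_j\rangle\Big)^2+\Big(\sum_{i\ne j}\langle x_i,x_j\rangle\Big)^2 .
\end{equation}
The next lemma says that random vectors with a large total mean are unlikely to be nearly orthogonal. Points of a Poisson process are counted with multiplicity.

\begin{lemma}\label{lem:orth}
Let $\Pi_n$ be a Poisson process with finite intensity measure $\mu_n$ on the closed unit ball of a separable Hilbert space. If $\liminf_n\|\int x\,\mu_n(\mathrm dx)\|\ge\lambda\ge0$ and $0<\tau_n\to0$, then
$$\limsup_{n\to\infty}\P\{\mathcal E(\Pi_n)\le\tau_n^4\}\le(1+\lambda)e^{-\lambda}.$$
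\end{lemma}

Equality holds when $\mu_n$ is a mass $\lambda$ at one unit vector. Now let $\mathcal E_n$ be \eqref{eq:energy} with $h(\X_i,\X_j)$ in place of $\langle x_i,x_j\rangle$, and let $\delta=2n/\sqrt d$. For $\delta\le\alpha$, define the test $\phi^\circ$ that rejects $H_0$ if $\mathcal E_n>\delta$, and otherwise rejects with probability $\alpha-\delta$. The randomization only uses up the remaining level.

\begin{thm}\label{thm:poisson}
The test $\phi^\circ$ has level $\alpha$. If $c>0$, $n\to\infty$ and $d/n^2\to\infty$, then
$$\lim_{n\to\infty}R_{n,d}(c/n^2)=\lim_{n\to\infty}R_{n,d}(\phi^\circ,c/n^2)=(1-\alpha)(1+\sqrt c)\,e^{-\sqrt c}.$$
\end{thm}

Here the least favourable alternative is a spherical distribution contaminated by an atom of mass about $\sqrt c/n$. It cannot be detected until the atom has been observed twice.

\section{Concluding remarks}

We have found the minimax rate for testing spherical symmetry for every sample size and dimension, and the exact limiting error in two high dimensional regimes. The rate improves with $d$ because symmetry forces the centered kernel to be small, even under nearby alternatives.

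Theorem \ref{thm:upper} is not tied to the kernel in \eqref{eq:zeta}. Rescaling the data shows that Proposition \ref{prop:key}(a) holds for every bandwidth. By Jensen's inequality it then holds for probability mixtures of Gaussian kernels, such as the Laplace and inverse quadratic kernels, with $\zeta$ defined by the same kernel. The proof of Theorem \ref{thm:upper} applies to these kernels without change.

We do not know the exact limiting error when $d$ is fixed or when $d/n^2$ tends to a positive constant. For an unknown center, our tests can be applied to differences of observations, as in Section 5 of \citet{bg}, but we make no optimality claim for that problem. We also have not studied numerically how fast the limits in Theorems \ref{thm:gauss} and \ref{thm:poisson} are approached.

\appendix

\section{Proofs of the results stated in Section 2}

We write $\zeta=\zeta(\Pr)$, and for a kernel $k$ we write $\E k=\E k(\X_1,\X_2)$ and $\|k\|_2=(\E k^2)^{1/2}$. If $k$ is admissible, then $\E k\ge0$. Products of admissible kernels are admissible, by the Schur product theorem. Let $T$ be the first coordinate of $\U$. Its odd moments vanish, $\E T^2=1/d$, and $\E T^{2j}\le(2j-1)!!/d^j$.

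\begin{proof}[\bf Proof of Lemma \ref{lem:center}]
Write $k(\x,\y)=\langle\varphi(\x),\varphi(\y)\rangle$ in the reproducing kernel Hilbert space of $k$, and let $\bar\varphi(\x)=\E\varphi(\|\x\|\U)$. By invariance, $\bar k(\x,\y)$ is unchanged when $\x$ is rotated. Hence it depends only on the norms, and
$$\bar k(\x,\y)=\langle\varphi(\x),\bar\varphi(\y)\rangle=\langle\bar\varphi(\x),\bar\varphi(\y)\rangle .$$
Therefore $\bar k$ has the feature map $\bar\varphi$, and $k-\bar k$ has the feature map $\varphi-\bar\varphi$. For $k=K$, take $\xi=\varphi-\bar\varphi$. Then $\|\xi(\x)\|^2=1-\bar K(\x,\x)\le1$ and $\E\xi(r\U)=0$. Finally, the second and third expectations in \eqref{eq:zeta} both equal $\E\bar K$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:key}]
Put $\rho(\x)=\|\x\|^2/d$, $z=\x^\top\y/d$ and $a=\{\rho(\x)\rho(\y)\}^{1/2}$. Then $K=K_0e^z$, where
$$K_0=e^{-\{\rho(\x)+\rho(\y)\}/2}\le e^{-a}\le e^{-|z|}.$$
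Define $r_j(z)=\sum_{l\ge j}z^l/l!$, $K_j=K_0z^j/j!$ and $L_j=K_0r_j(z)$. If $k$ is any $K_j$ or $L_j$, then both $k$ and $K-k$ are admissible. Applying Lemma \ref{lem:center} to both gives
\begin{equation}\label{eq:piece}
0\le\E(k-\bar k)\le\zeta .
\end{equation}
For even $j\ge2$, we have
$$0\le\bar L_j=K_0\sum_{l\ge j,\ l\text{ even}}\frac{a^l\,\E T^l}{l!}\le e^{-a}(\cosh a-1)\,\E T^j\le\tfrac12\E T^j.$$
Consequently,
\begin{equation}\label{eq:L}
\bar L_2\le\frac1{2d},\qquad\E L_2\le\zeta+\frac1{2d},\qquad\E L_4\le\zeta+\frac3{2d^2}.
\end{equation}
Since $\bar K_0=K_0$ and $\bar K_1=0$, we also have $h=L_1-\bar L_2=K_1+L_2-\bar L_2$.

(a) We first check that $L_1^2\le2L_2$. For $z\ge0$, we have $e^{-z}(e^z-1)^2=2(\cosh z-1)\le2r_2(z)$. For $z<0$ and $v=1-e^z$, we have $r_2(z)=-v-\log(1-v)\ge v^2/2$. In both cases $K_0r_1(z)^2\le2r_2(z)$, as required. The kernel $h\bar L_2$ is admissible, so $\E(h\bar L_2)\ge0$ and
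$$\E h^2\le\E(h+\bar L_2)^2=\E L_1^2\le2\E L_2\le2\zeta+1/d .$$
Lemma \ref{lem:center}, applied to $h^2$, gives $\E h^2\ge\E\overline{h^2}=\|C_{\Pr'}\|_{\HS}^2$.

(b) By Taylor's theorem, $r_4(z)>0$ for $z\neq0$. The function $e^{-|z|}r_2(z)^2/r_4(z)$ has limits $0$, $6$ and $1$ at $-\infty$, $0$ and $+\infty$. So it is bounded by some $A_0$, and $L_2^2\le A_0L_4$. By \eqref{eq:L}, there is an absolute constant $A_1$ with
\begin{equation}\label{eq:linear}
\|h-K_1\|_2\le\|L_2\|_2+\frac1{2d}\le A_1(\sqrt\zeta+1/d).
\end{equation}
It remains to study $K_1$. With $\rho=\rho(\X)$, define the matrices $M_j=\E(e^{-j\rho/2}\X\X^\top)/d$ and their traces $t_j=\E(\rho e^{-j\rho/2})$. Then $0\preceq M_3\preceq M_2\preceq M_1$ and $t_1\le2/e$. By \eqref{eq:piece},
\begin{equation}\label{eq:M}
\|M_1-t_1\I/d\|_{\HS}^2=\tr M_1^2-t_1^2/d=2\E(K_2-\bar K_2)\le2\zeta .
\end{equation}
In particular $\|M_3\|_{\HS}\le\|M_1\|_{\HS}\le2/(e\sqrt d)+\sqrt{2\zeta}$. Using $2e^{-u-v}\le e^{-(u+3v)/2}+e^{-(3u+v)/2}$, we get
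\begin{equation}\label{eq:K1}
\E K_1^2\le\tr(M_1M_3)\le\frac{t_1t_3}d+\sqrt{2\zeta}\,\Big(\frac2{e\sqrt d}+\sqrt{2\zeta}\Big).
\end{equation}
Next,
$$\sqrt{t_1t_3}\le\tfrac12(e^{-1/2}t_1+e^{1/2}t_3)=e^{-1}\E f(\rho-1),\qquad f(v)=\tfrac12(1+v)(e^{-v/2}+e^{-3v/2}).$$
The derivative $f'(v)$ has the sign of $(1-v)e^v-1-3v$. This expression is at most $-3v<0$ for $v>0$, and at least $-v^2-3v>0$ for $-1\le v<0$. Hence $f\le f(0)=1$ on $[-1,\infty)$, and $t_1t_3\le e^{-2}$. Now \eqref{eq:K1} gives $\|K_1\|_2\le(e\sqrt d)^{-1}+\sqrt{2\zeta}$. Together with \eqref{eq:linear}, this proves the first inequality.

The integral operators on $L^2(\Pr)$ with kernels $h$ and $K_1$ have the same nonzero eigenvalues as $C_{\Pr}$ and $M_2$, respectively. So $\|C_{\Pr}\|_{\op}\le\|M_1\|_{\op}+\|h-K_1\|_2$. Since $\|M_1\|_{\op}\le1/d+\sqrt{2\zeta}$ by \eqref{eq:M}, the second inequality follows.
\end{proof}

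For the distribution in Remark \ref{rem:spike}, let $\sigma_1,\ldots,\sigma_d$ be the variances. Then $M_1$ is diagonal, with entries $\{\prod_l(1+\sigma_l/d)^{-1/2}\}\,\sigma_j/(d+\sigma_j)$. Its first two entries differ by $(1+o(1))/\sqrt{ed}$, so \eqref{eq:M} gives $\zeta\gtrsim1/d$. Conversely, $\E K_1=0$ and $L_2\le z^2/2$, so $\zeta\le\sum_j\sigma_j^2/(2d^2)\le1/d$.

\section{Proofs of the results stated in Section 3}

We begin with the two families of alternatives. Mixing normal shifts over a sphere is a classical device \citep[see][]{ingster}.

\begin{lemma}\label{lem:alt}
(a) For every $\bt\in\R^d$,
$$\Big(1+\frac1d\Big)^{-d-2}e^{-\|\bt\|^2/(d+1)}\,\frac{\|\bt\|^2}d\le\zeta\big(\mathcal N_d(\bt,\I)\big)\le\Big(1+\frac2d\Big)^{-d/2}\,\frac{\|\bt\|^2}d .$$
(b) For $0<\epsilon<1$, we have $R_{n,d}(\epsilon)\ge(1-\alpha)\,\P\{\mathrm{Bin}(n,\sqrt\epsilon)\le1\}$.
\end{lemma}

\begin{proof}[\bf Proof]
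(a) By \eqref{eq:piece}, $\zeta\ge\E K_1=\|\E(e^{-\|\X\|^2/(2d)}\X)\|^2/d$. This Gaussian integral equals the stated lower bound. For the upper bound, let $\Delta$ be the signed measure $\mathcal N_d(\bt,\I)-\mathcal N_d(\mathbf 0,\I)$. Since $\xi$ has mean zero under a spherical law and $\bar K$ is admissible,
$$\zeta=\iint h\dd\Delta\dd\Delta\le\iint K\dd\Delta\dd\Delta=2\Big(1+\frac2d\Big)^{-d/2}\big(1-e^{-\|\bt\|^2/(2d+4)}\big).$$
Now use $1-e^{-u}\le u$.

(b) Take $w\in(\sqrt\epsilon,1)$. Let $G$ be uniform on the sphere of radius $r$, and put $\Pr_{\x}=(1-w)G+w\delta_{\x}$ for $\|\x\|=r$. Then
$$\zeta(\Pr_{\x})=w^2h(\x,\x)=w^2\big(1-\E e^{-r^2(1-T)/d}\big),$$
which exceeds $\epsilon$ if $r$ is large. Draw $\x$ from $G$, and then draw the sample from $\Pr_{\x}$. Given that at most one observation comes from the atom, the sample has law $G^n$, and a level $\alpha$ test accepts with probability at least $1-\alpha$. Its average type II error is therefore at least $(1-\alpha)\P\{\mathrm{Bin}(n,w)\le1\}$. Let $w\downarrow\sqrt\epsilon$.
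\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:lower}]
Let $\gamma=1-\alpha-\beta$. Lemma \ref{lem:alt}(b) and a union bound over pairs give $R_{n,d}(c/n^2)\ge1-\alpha-c/2\ge\beta$.

Now let $\bt$ be uniform on the sphere $\|\bt\|^2=\gamma\sqrt d/n$. By Lemma \ref{lem:alt}(a), $\zeta(\mathcal N_d(\bt,\I))>e^{-3}\gamma/(n\sqrt d)\ge c/(n\sqrt d)$. Let $\bt'$ be an independent copy of $\bt$. The $\chi^2$ divergence of the mixture of the laws $\mathcal N_d(\bt,\I)^n$ from $\mathcal N_d(\mathbf0,\I)^n$ is
$$\E e^{n\bt^\top\bt'}-1=\E e^{\gamma\sqrt d\,T}-1\le e^{\gamma^2/2}-1\le\gamma^2.$$
So their total variation distance is at most $\gamma$, and $R_{n,d}(c/(n\sqrt d))\ge1-\alpha-\gamma=\beta$.
\end{proof}

The two tests can be analysed together. Let $\varepsilon_i$ be independent random signs, and set
$$\begin{array}{llll}
\text{for }\tilde\phi:&\kappa=1,&\omega_i=\xi(\X_i),&\omega_i^*=\xi(\|\X_i\|\U_i^*);\\[2pt]
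\text{for }\hat\phi:&\kappa=2,&\omega_i=\xi(\X_i)-\xi(\X_i'),&\omega_i^*=\varepsilon_i\omega_i .
\end{array}$$
For $\hat\phi$, the word ``data'' includes the $\X_i'$, and $\omega_i=\varphi(\X_i)-\varphi(\X_i')$ because $\|\X_i\|=\|\X_i'\|$. In both cases $\|\omega_i\|^2\le2$ and $\|\omega_i^*\|^2\le2$. Given the data, the $\omega_i^*$ are independent with mean zero. The test rejects when $W=\sum_{i<j}\langle\omega_i,\omega_j\rangle$ exceeds $q$, the conditional $(1-\alpha)$-quantile of $W^*=\sum_{i<j}\langle\omega_i^*,\omega_j^*\rangle$. Let $V^*$ be the conditional variance of $W^*$.

Put $m=\E\omega_1$, $D=\E(\omega_1\otimes\omega_1)$ and $D^*=\E(\omega_1^*\otimes\omega_1^*)$. Then $\|m\|^2=\zeta$ and $\E V^*=N\|D^*\|_{\HS}^2$. For $\tilde\phi$, we have $D=C_{\Pr}$ and $D^*=C_{\Pr'}$. For $\hat\phi$, we have $D=D^*=C_{\Pr}+C_{\Pr'}$, because $\E\{\xi(\X')\mid\X\}=0$. By Proposition \ref{prop:key}(a),
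\begin{equation}\label{eq:D}
\|D^*\|_{\HS}\le\|D\|_{\HS}\le\kappa\|C_{\Pr}\|_{\HS}.
\end{equation}
The Hoeffding decomposition of $W$ is
\begin{equation}\label{eq:hoeff}
W=N\zeta+(n-1)\sum_i\langle\omega_i-m,m\rangle+\sum_{i<j}\langle\omega_i-m,\omega_j-m\rangle .
\end{equation}
The two random terms are uncorrelated. The first has variance at most $n(n-1)^2\zeta\|D\|_{\op}$. The second has variance $N\|D-m\otimes m\|_{\HS}^2\le N\|D\|_{\HS}^2$.

\begin{proof}[\bf Proof of Theorem \ref{thm:upper}]
We bound the statistic and the quantile through their second moments, as in \citet{kbw}. Let $\zeta>c\,\epsilon_{n,d}$ and $t=\|D\|_{\HS}/(n\zeta)$. By \eqref{eq:D} and Proposition \ref{prop:key}(a),
$$t^2\le\frac8{n^2\zeta}+\frac4{n^2d\zeta^2}\le\frac8c+\frac4{c^2}\le\frac{12}c .$$
Since $N\ge n^2/4$, Chebyshev's inequality and \eqref{eq:hoeff} give $\P(W\le N\zeta/2)\le16t+16t^2$. Chebyshev's inequality given the data shows that $q\le(V^*/\alpha)^{1/2}$. Hence, by Markov's inequality,
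$$\P(q>N\zeta/2)\le\frac{4\,\E V^*}{\alpha N^2\zeta^2}\le\frac{16t^2}\alpha .$$
Thus $\P(W\le q)\le16t+32t^2/\alpha\le56/\sqrt c+384/(\alpha c)$.
\end{proof}

For Theorem \ref{thm:gauss}, we need a normal approximation that applies to both $W$ and $W^*$. We obtain it by the martingale method of \citet{hall}.

\begin{lemma}\label{lem:clt}
Let $\eta_1,\ldots,\eta_n$ be independent, mean zero elements of a separable Hilbert space with $\|\eta_i\|\le b$. Put $\Gamma_i=\E(\eta_i\otimes\eta_i)$ and $\gamma=\|\sum_i\Gamma_i\|_{\op}$, and suppose that $\sigma^2=\sum_{i<j}\tr(\Gamma_i\Gamma_j)>0$. Then, for an absolute constant $A_2$,
$$\sup_x\Big|\P\Big(\sum_{i<j}\langle\eta_i,\eta_j\rangle\le\sigma x\Big)-\Phi(x)\Big|\le A_2\Big(\frac{b^2+2\gamma}\sigma\Big)^{2/5}.$$
\end{lemma}

\begin{proof}[\bf Proof]
The variables $Y_j=\sum_{i<j}\langle\eta_i,\eta_j\rangle$ are martingale differences with $\sum_j\E Y_j^2=\sigma^2$. Let $V=\sum_j\E(Y_j^2\mid\eta_1,\ldots,\eta_{j-1})$. The theorem of \citet{heyde} bounds the left side by $A_2\{\sigma^{-4}(\sum_j\E Y_j^4+\var V)\}^{1/5}$.

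Write $\Gamma_{<j}=\sum_{i<j}\Gamma_i$ and $\Gamma_{>j}=\sum_{i>j}\Gamma_i$. Given $\eta_j$, the variable $Y_j$ is a sum of independent centered terms bounded by $b^2$, with total variance $\langle\eta_j,\Gamma_{<j}\eta_j\rangle\le b^2\gamma$. Hence $\sum_j\E Y_j^4\le(b^4+3b^2\gamma)\sigma^2$. Next,
$$V=\sum_i\langle\eta_i,\Gamma_{>i}\eta_i\rangle+2\sum_{i<j}\langle\eta_i,\Gamma_{>j}\eta_j\rangle,$$
and all the terms are uncorrelated. Since $\Gamma_{>j}\Gamma_{<j}\Gamma_{>j}\preceq\gamma^2\Gamma_{>j}$,
$$\var V\le b^2\gamma\sigma^2+4\sum_j\tr(\Gamma_{>j}\Gamma_{<j}\Gamma_{>j}\Gamma_j)\le(b^2\gamma+4\gamma^2)\sigma^2 .$$
The two bounds add up to $(b^2+2\gamma)^2\sigma^2$.
\end{proof}

\begin{lemma}\label{lem:power}
Let $d\to\infty$ and $d/n^2\to0$. Consider a sequence of distributions for which $n\sqrt d\,\zeta\to c_1\in(0,\infty)$, $\sqrt d\,\|D\|_{\HS}\to s$ and $\sqrt d\,\|D^*\|_{\HS}\to s^*$. Then $s^*\le s\le\kappa/e$, and
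$$\P(W\le q)\to\Phi\Big(\frac{z_\alpha s^*-c_1/\sqrt2}{s}\Big),$$
where the right side is read as $0$ if $s=0$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $u_n=\sqrt{N/d}$, which tends to infinity. We have $d\zeta\to0$ and $\zeta(\Pr')=0$. So Proposition \ref{prop:key}(b) and \eqref{eq:D} give $s^*\le s\le\kappa/e$, and also
$$n\|D\|_{\op}=o(u_n),\qquad n\|D^*\|_{\op}=o(u_n).$$
In \eqref{eq:hoeff}, $N\zeta/u_n\to c_1/\sqrt2$, and the linear term has variance $o(u_n^2)$. The last term has variance $(s^2+o(1))u_n^2$, because $\|m\otimes m\|_{\HS}=\zeta=o(d^{-1/2})$. If $s>0$, apply Lemma \ref{lem:clt} to $\eta_i=\omega_i-m$, with $b=3$ and $\gamma\le n\|D\|_{\op}$. If $s=0$, use Chebyshev's inequality. In both cases $W/u_n$ converges in law to $\mathcal N_1(c_1/\sqrt2,s^2)$.

It remains to show that $q/u_n\to z_\alpha s^*$ in probability. The operators $\Gamma_i=\E(\omega_i^*\otimes\omega_i^*\mid\text{data})$ are i.i.d.\ and positive semidefinite, with trace at most $2$ and mean $D^*$. For a bounded symmetric function $f$ with values in a Hilbert space, the Hoeffding decomposition gives
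\begin{equation}\label{eq:uvar}
\E\Big\|\sum_{i<j}\{f(\Gamma_i,\Gamma_j)-\E f(\Gamma_1,\Gamma_2)\}\Big\|^2\le n^3\,\E\big\|\E\{f(\Gamma_1,\Gamma_2)\mid\Gamma_1\}\big\|^2+n^2\,\E\|f(\Gamma_1,\Gamma_2)\|^2 .
\end{equation}
First apply this to $V^*=\sum_{i<j}\tr(\Gamma_i\Gamma_j)$. We have $0\le\tr(\Gamma_1\Gamma_2)\le4$ and $0\le\tr(\Gamma_1D^*)\le2\|D^*\|_{\op}$, and both variables have mean $\|D^*\|_{\HS}^2$. So
$$\var V^*\le(2n^3\|D^*\|_{\op}+4n^2)\|D^*\|_{\HS}^2=o(u_n^4),$$
and $V^*/u_n^2\to s^{*2}$ in probability.

Next apply \eqref{eq:uvar} to $Q=\sum_{i<j}(\Gamma_i\Gamma_j+\Gamma_j\Gamma_i)$. We have $\|\E Q\|_{\HS}\le n^2\|D^*\|_{\op}\|D^*\|_{\HS}=o(u_n^2)$. Since $\Gamma_i^2\preceq2\Gamma_i$,
$$\E\|\Gamma_1D^*\|_{\HS}^2\le2\|D^*\|_{\op}\|D^*\|_{\HS}^2,\qquad\E\|\Gamma_1\Gamma_2\|_{\HS}^2\le4\|D^*\|_{\HS}^2 .$$
Hence $\|Q\|_{\HS}=o_P(u_n^2)$. From $(\sum_i\Gamma_i)^2=\sum_i\Gamma_i^2+Q$, the norm $\gamma=\|\sum_i\Gamma_i\|_{\op}$ satisfies $\gamma^2\le2\gamma+\|Q\|_{\HS}$. So $\gamma=o_P(u_n)$.

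If $s^*>0$, Lemma \ref{lem:clt}, applied to the $\omega_i^*$ given the data, shows that $q/u_n\to z_\alpha s^*$ in probability. If $s^*=0$, the same conclusion follows from Chebyshev's inequality given the data. Slutsky's theorem completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:gauss}]
\emph{Upper bounds.} Take any sequence of distributions in $\mathcal F_d(\epsilon)$. Every subsequence has a further subsequence along which $n\sqrt d\,\zeta\to c_1\in[c,\infty]$. If $c_1=\infty$, the type II error tends to $0$ by Theorem \ref{thm:upper}. Otherwise, by \eqref{eq:D} and Proposition \ref{prop:key}, we may assume that the limits $s$ and $s^*$ in Lemma \ref{lem:power} exist. Since $z_\alpha\ge0$ and $s^*\le s\le\kappa/e$, the limit in that lemma is at most $\Phi\{z_\alpha-ec/(\kappa\sqrt2)\}$. This gives the required bounds on $\limsup R_{n,d}(\tilde\phi,\epsilon)$ and $\limsup R_{n,d}(\hat\phi,\epsilon)$.

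\emph{Lower bound for all tests.} Fix $c_1>c$, and let $\Pr=\mathcal N_d(\bt,\I)$ with $\|\bt\|^2=ec_1\sqrt d/n$. Lemma \ref{lem:alt}(a) gives $n\sqrt d\,\zeta\to c_1$, so $\Pr\in\mathcal F_d(\epsilon)$ for large $n$. Mix $\Pr^n$ uniformly over the direction of $\bt$. The likelihood ratio of this mixture to $\mathcal N_d(\mathbf0,\I)^n$ is
$$e^{-n\|\bt\|^2/2}\,\E_T\cosh\big(n\|\bt\|\,\|\bar\X\|\,T\big),$$
which increases with the norm of the sample mean $\bar\X$. By the Neyman--Pearson lemma, $R_{n,d}(\epsilon)$ is at least the type II error of the size $\alpha$ test that rejects for large $n\|\bar\X\|^2$. This statistic is $\chi^2_d$ under the null, and has noncentrality $ec_1\sqrt d$ under $\Pr$. So $(n\|\bar\X\|^2-d)/\sqrt{2d}$ converges in law to $\mathcal N_1(0,1)$ and to $\mathcal N_1(ec_1/\sqrt2,1)$, respectively. Therefore $\liminf R_{n,d}(\epsilon)\ge\Phi(z_\alpha-ec_1/\sqrt2)$. Let $c_1\downarrow c$.

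\emph{Lower bound for $\hat\phi$.} Use the same $\Pr$. We have $\tr(C_{\Pr}C_{\Pr'})=\E\overline{h^2}=\|C_{\Pr'}\|_{\HS}^2$. With Proposition \ref{prop:key}(a), this gives $\|D\|_{\HS}\ge2\|C_{\Pr'}\|_{\HS}$. Under $\Pr'$, we have $\|K_1\|_2=\E(\rho e^{-\rho})/\sqrt d$, and $\rho=\|\X\|^2/d\to1$ in probability. So \eqref{eq:linear}, applied to $\Pr'$, gives $\sqrt d\,\|C_{\Pr'}\|_{\HS}\to1/e$. Hence Lemma \ref{lem:power} applies with $s=s^*=2/e$, and the type II error of $\hat\phi$ tends to $\Phi\{z_\alpha-ec_1/(2\sqrt2)\}$. Again let $c_1\downarrow c$.
\end{proof}

The next proof uses the Mecke equation \citep[Chapter 4]{last}. For a Poisson process $\Pi$ with intensity $\mu$ and a measurable $f\ge0$, it states that
$$\E\sum_{x\in\Pi}f(x,\Pi)=\int\E f(x,\Pi+\delta_x)\,\mu(\mathrm dx),$$
and the analogous identity holds for tuples of distinct points. It implies that, for bounded symmetric $f$, the sum $\sum_{i\ne j}f(x_i,x_j)$ over the points of $\Pi$ has
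\begin{equation}\label{eq:poisvar}
\text{mean }\iint f\dd\mu\dd\mu\quad\text{and variance }\ 2\iint f^2\dd\mu\dd\mu+4\int\Big(\int f(x,y)\,\mu(\mathrm dy)\Big)^2\mu(\mathrm dx).
\end{equation}
Step 3 below integrates a logarithmic derivative in a hard-core model. This is the occupancy method of \citet{davies}; see also \citet{perkins}. The Hilbert space structure enters in Step 4.

\begin{proof}[\bf Proof of Lemma \ref{lem:orth}]
We drop the index $n$ and take $\tau$ small. Let $\mathcal A$ be the set of configurations with $\mathcal E\le\tau^4$. Passing to a subsequence, we may assume that $\P(\Pi\in\mathcal A)$ converges to the upper limit in question, and that this limit is positive.

Call $x$ and $y$ \emph{neighbours} if $|\langle x,y\rangle|>\tau$. Put $k(x,y)=0$ for neighbours and $k(x,y)=\langle x,y\rangle$ otherwise, so that $|k|\le\tau$. In a configuration from $\mathcal A$, no two points are neighbours, so the inner products in \eqref{eq:energy} equal the values of $k$. Define
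$$a_0(x)=\mu\{y:y\text{ is a neighbour of }x\},\quad a_1(x)=\int k(x,y)\,\mu(\mathrm dy),\quad a_2(x)=\int k(x,y)^2\mu(\mathrm dy).$$

\emph{Step 1: removing exceptional points.} Let $Z$ be the set of $x$ with $a_0(x)>\tau^{-1/8}$, $a_2(x)>\tau$ or $|a_1(x)|>\tau^{1/4}$. For $x\in Z$, we bound $\P(\Pi+\delta_x\in\mathcal A)$ as follows.
\begin{itemize}
\item If $a_0(x)>\tau^{-1/8}$, the probability that $x$ has no neighbour in $\Pi$ is at most $\exp(-\tau^{-1/8})$.
\item If $a_2(x)>\tau$, the sum $\sum_{y\in\Pi}k(x,y)^2$ has mean $a_2(x)$ and variance at most $\tau^2a_2(x)$. It is at most $\tau^4$ with probability at most $4\tau$.
\item In the remaining case, $\sum_{y\in\Pi}k(x,y)$ has mean $a_1(x)$, with $|a_1(x)|>\tau^{1/4}$, and variance $a_2(x)\le\tau$. Its absolute value is at most $\tau^2$ with probability at most $4\sqrt\tau$.
\end{itemize}
So $\P(\Pi+\delta_x\in\mathcal A)\le4\sqrt\tau$ on $Z$. Let $M=\Pi(Z)$ and $z=\mu(Z)$. Then $z^2\,\E(M+1)^{-2}\le2z^2\,\E\{(M+1)(M+2)\}^{-1}\le2$. The Mecke equation and the Cauchy--Schwarz inequality give
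$$\P(\Pi\in\mathcal A,\ M\ge1)=\int_Z\E\,\frac{\mathrm I[\Pi+\delta_x\in\mathcal A]}{M+1}\,\mu(\mathrm dx)\le(8\sqrt\tau)^{1/2}.$$
Hence $\P(\Pi\in\mathcal A)=e^{-z}\,\P(\Pi|_{Z^c}\in\mathcal A)+o(1)$. In particular $z$ is bounded, and we may assume that $z\to z_0$.

The measure $\mu|_{Z^c}$ satisfies the hypothesis of the lemma with $\lambda_0=\max\{\lambda-z_0,0\}$, and $e^{-z_0}(1+\lambda_0)e^{-\lambda_0}\le(1+\lambda)e^{-\lambda}$. So it suffices to treat $\mu|_{Z^c}$. Restricting $\mu$ does not increase $a_0$ or $a_2$, and it changes $a_1$ by at most $\tau z$. We may therefore assume that $\P(\Pi\in\mathcal A)$ is bounded away from zero and that, $\mu$-almost everywhere,
\begin{equation}\label{eq:regular}
a_0\le\tau^{-1/8},\qquad|a_1|\le2\tau^{1/4},\qquad a_2\le\tau .
\end{equation}

\emph{Step 2: the small inner products are negligible.} Put $I_j=\int a_j\dd\mu$. We claim that
\begin{equation}\label{eq:I}
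I_0=O(\tau^{-1/8}),\qquad I_2\to0,\qquad I_1\to0 .
\end{equation}
We use the following consequence of Chebyshev's inequality four times. If $|Y|\le y_n$ with probability bounded away from zero, then $|\E Y|\le y_n+O(\sqrt{\var Y})$.
\begin{itemize}
\item The number of ordered pairs of neighbours in $\Pi$ vanishes on $\mathcal A$. By \eqref{eq:poisvar} and \eqref{eq:regular}, it has mean $I_0$ and variance at most $(2+4\tau^{-1/8})I_0$. So $I_0=O(\tau^{-1/8})$.
\item The sum $\sum_{i\ne j}k(x_i,x_j)^2$ is at most $\tau^4$ on $\mathcal A$. It has mean $I_2$ and variance at most $(2\tau^2+4\tau)I_2$. So $I_2\to0$.
\item By the Mecke equation, $\E\sum_i\{\sum_{j\ne i}k(x_i,x_j)-a_1(x_i)\}^2=I_2$. By Markov's inequality and the second term of \eqref{eq:energy}, $Y=\sum_ia_1(x_i)^2$ is at most $2\tau^4+2\sqrt{I_2}$ with probability bounded away from zero. Also $\var Y=\int a_1^4\dd\mu\le4\sqrt\tau\,\E Y$. So $\E Y=\int a_1^2\dd\mu\to0$.
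\item The sum $\sum_{i\ne j}k(x_i,x_j)$ is at most $\tau^2$ in absolute value on $\mathcal A$. It has mean $I_1$ and variance $2I_2+4\int a_1^2\dd\mu\to0$. So $I_1\to0$.
\end{itemize}

\emph{Step 3: the hard-core process.} For $t\in(0,1]$, let $\nu=t\mu$. Let $p(t)$ be the probability that no two points of a Poisson process with intensity $\nu$ are neighbours, and let $S$ be this process conditioned on that event. Let $b(x)$ be the probability that $x$ has a neighbour in $S$, and put $B=B(t)=\int b\dd\nu$. By the Mecke equation, $S$ has intensity $(1-b)\nu$, and its second factorial moment measure is at most $\nu\otimes\nu$. In particular, $b\le a_0$ and $B\le I_0$.

Write $|\mu|$ for the total mass of $\mu$. Differentiating the series
$$p(t)=e^{-t|\mu|}\sum_{j\ge0}\frac{t^j}{j!}\,\mu^{\otimes j}\{\text{no two of the $j$ points are neighbours}\}$$
gives $p'(t)=-|\mu|p(t)+p(t)\int(1-b)\dd\mu=-p(t)B(t)/t$. Therefore
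$$-\log\P(\Pi\in\mathcal A)\ge-\log p(1)=\int_0^1\frac{B(t)}t\dd t .$$
We show below that, for each fixed $t$,
\begin{equation}\label{eq:B}
\liminf_{n\to\infty}B(t)\ge\frac{(t\lambda)^2}{1+t\lambda}.
\end{equation}
The lemma then follows from Fatou's lemma, because $\int_0^1t\lambda^2(1+t\lambda)^{-1}\dd t=\lambda-\log(1+\lambda)$.

\emph{Step 4: proof of \eqref{eq:B}.} Let $S'$ be an independent copy of $S$. Let $S_1$ consist of the points of $S$ that have a neighbour in $S'$, and define $S_1'$ symmetrically. Both have at most $J$ points, where $J$ is the number of pairs of neighbours in $S\times S'$. No two points of $S_1$ are neighbours, so $\|\sum_{x\in S_1}x\|^2\le|S_1|+\tau J^2$, and likewise for $S_1'$. On $S\times S'$, the difference $\langle x,y\rangle-k(x,y)$ vanishes outside $S_1\times S_1'$. Hence
$$\sum_{x\in S,\,y\in S'}\{\langle x,y\rangle-k(x,y)\}\le\Big\langle\sum_{x\in S_1}x,\sum_{y\in S_1'}y\Big\rangle+\tau J^2\le\frac{|S_1|+|S_1'|}2+2\tau J^2 .$$
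We take expectations. We have $\E|S_1|=\E|S_1'|=\int b(1-b)\dd\nu$. By \eqref{eq:regular} and \eqref{eq:I}, $\E J^2\le I_0^2+2\int a_0^2\dd\mu+I_0=O(\tau^{-1/4})$, and
$$\E\sum_{x\in S,\,y\in S'}k(x,y)=\iint k(x,y)\{1-b(x)\}\{1-b(y)\}\,\nu(\mathrm dx)\nu(\mathrm dy)\le|I_1|+4\tau^{1/4}B+\tau B^2=o(1).$$
It follows that
$$\Big\|\int\{1-b(x)\}\,x\,\nu(\mathrm dx)\Big\|^2=\E\sum_{x\in S,\,y\in S'}\langle x,y\rangle\le\int b(1-b)\dd\nu+o(1).$$
Let $\Lambda$ be the largest eigenvalue of $\int x\otimes x\,\nu(\mathrm dx)$, and let $v$ be a corresponding unit eigenvector. By the Cauchy--Schwarz inequality, $\|\int b(x)\,x\,\nu(\mathrm dx)\|^2\le\Lambda\int b^2\dd\nu$. Add the two vectors and use $(\sqrt u+\sqrt{\Lambda w})^2\le(1+\Lambda)(u+w)$. This gives
\begin{equation}\label{eq:first}
\Big\|\int x\,\nu(\mathrm dx)\Big\|^2\le(1+\Lambda)\{B+o(1)\}.
\end{equation}

We need a second inequality for large $\Lambda$. Let $J_x$ be the number of neighbours of $x$ in $S$. Their Gram matrix has operator norm at most $1+\tau J_x$, so
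$$\sum_{y\in S}\langle x,y\rangle^2\le\mathrm I[J_x\ge1]+\tau J_x+\sum_{y\in S}k(x,y)^2 .$$
Take expectations and integrate with respect to $\nu(\mathrm dx)$. The right side gives at most $B+\tau I_0+I_2=B+o(1)$. The left side gives
$$\iint\langle x,y\rangle^2\{1-b(y)\}\,\nu(\mathrm dx)\nu(\mathrm dy)\ge\Lambda\int\langle v,y\rangle^2\{1-b(y)\}\,\nu(\mathrm dy)\ge\Lambda(\Lambda-B).$$
Thus
\begin{equation}\label{eq:second}
\Lambda^2\le(1+\Lambda)B+o(1).
\end{equation}
For those $n$ with $\Lambda\le t\lambda$, use \eqref{eq:first} and $\liminf\|\int x\,\nu(\mathrm dx)\|\ge t\lambda$. For the other $n$, use \eqref{eq:second} and the fact that $u^2/(1+u)$ increases on $[0,\infty)$. In both cases we obtain \eqref{eq:B}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:poisson}]
Write $h_{ij}=h(\X_i,\X_j)$. Let $F_2=\sum h_{ij}^2$, $F_3=\sum h_{ij}h_{ik}$ and $F_4=\sum h_{ij}h_{kl}$, where each sum is over distinct indices. The three terms of $\mathcal E_n$ are $F_2$, $F_2+F_3$ and $2F_2+4F_3+F_4$. All three are nonnegative, so
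\begin{equation}\label{eq:F}
\mathcal E_n=4F_2+5F_3+F_4,\qquad|F_2|\le\mathcal E_n,\qquad|F_3|\le\mathcal E_n,\qquad|F_4|\le4\mathcal E_n .
\end{equation}
Under $H_0$, $\E\xi(\X)=0$, so $\E F_3=\E F_4=0$. Proposition \ref{prop:key}(a) then gives $\E\mathcal E_n\le4n^2/d=\delta^2$. Hence $\P(\mathcal E_n>\delta)\le\delta$, and $\phi^\circ$ has level $\alpha$.

Lemma \ref{lem:alt}(b) gives $\liminf R_{n,d}(c/n^2)\ge(1-\alpha)(1+\sqrt c)e^{-\sqrt c}$. For the upper bound, take any sequence of distributions in $\mathcal F_d(c/n^2)$. The type II error of $\phi^\circ$ is $(1-\alpha+\delta)\P(\mathcal E_n\le\delta)$, and $\delta\to0$.

Extend the sample to an infinite i.i.d.\ sequence, and let $M$ be an independent Poisson variable with mean $n-n^{2/3}$. If $M\le n$, select $M$ of the first $n$ observations uniformly at random. If $M>n$, select the first $M$. The images of the selected points under $\xi$ form a Poisson process $\Pi_n$. Its intensity $\mu_n$ satisfies
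$$\Big\|\int x\,\mu_n(\mathrm dx)\Big\|=(n-n^{2/3})\sqrt\zeta\ge(1-n^{-1/3})\sqrt c .$$
Given the sample and $M\le n$, the expected value of each $F_j$ on the selected points is its value on the full sample times a number in $[0,1]$. By \eqref{eq:F}, the conditional mean of $\mathcal E(\Pi_n)$ is therefore at most $13\,\mathcal E_n$. Markov's inequality gives
$$\P(\mathcal E_n\le\delta)\le\P\{\mathcal E(\Pi_n)\le\sqrt\delta\}+13\sqrt\delta+\P(M>n).$$
The last two terms tend to zero. By Lemma \ref{lem:orth} with $\tau_n=\delta^{1/8}$ and $\lambda=\sqrt c$, the upper limit of the first term is at most $(1+\sqrt c)e^{-\sqrt c}$.
\end{proof}

\end{document}
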